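# Non-decaying density correlations at arbitrarily weak disorder in a kinetically constrained model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic constraints can make interacting quantum systems very sensitive to disorder. For hardcore bosons on a constrained triangular ladder, exact diagonalization of up to 20 sites indicates that weak disorder stops the decay of density autocorrelations. We prove that such memory survives the thermodynamic limit at strong coupling. We first show that the strong-coupling Hamiltonian conserves an extensive binary word, built from the hops that the constraint forbids. Our main result is that a random potential of any strength $W>0$ turns this word into local memory. At every filling and every sufficiently high finite temperature $1/\beta$, the infinite-time autocorrelation is at least a constant times $(\beta W)^2$, uniformly in system size. Eigenstate thermalization fails under the same conditions, so the critical disorder strength is zero in this limit. At finite interaction strength $V$, the plateau lasts for a time that diverges with $V$.

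## I. Introduction

A closed quantum system that obeys the eigenstate thermalization hypothesis (ETH) loses local memory of its initial state [1]. Many-body localization (MBL) is the best-known mechanism by which disorder prevents this [2]. Its stability in large systems is hard to decide numerically. The rigorous results on MBL require strong disorder, singular distributions of couplings, or vanishing energy density, and some also assume a bound on level attraction [3–6].

Constrained dynamics offers another route. In models with Hilbert-space fragmentation, frozen regions can store local information indefinitely [7]. Other models conserve a pattern that is free to slide along the chain [8,9]. Such a pattern does not by itself give memory in the bulk. In the $t$–$J_z$ chain of length $L$, for example, its contribution to bulk autocorrelations vanishes as $L^{-1/2}$ [9].

Here we study the kinetically constrained model (KCM) on a triangular ladder introduced by Lan *et al.* [10]. Royen, Mondal, Pollmann, and Heidrich-Meisner [11] added a random potential and diagonalized systems with $L\le20$. They found non-decaying density autocorrelations at weak disorder. They also found an eigenstate crossover at about a tenth of the disorder needed without the constraint. The behavior for $L\to\infty$ and a theoretical explanation were left open.

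We obtain two main results in the limit of strong interactions. First, for every disorder strength $W>0$ and every filling, the density autocorrelation stays positive at infinite time in the thermodynamic limit (Theorem 2). Second, the eigenstates violate even the weak form of the ETH (Theorem 4). In this limit, therefore, the constraint model has a threshold for both effects that is exactly zero. Both results rest on a conservation law of the ladder that, to our knowledge, is new (Theorem 1).

The results concern Gibbs states at arbitrarily high but finite temperature. They do not cover individual product states or exactly infinite temperature, the cases simulated in Ref. [11]. At finite interaction strength we prove weaker statements (Proposition 3).

Disorder in fragmented chains has been studied numerically in Refs. [12,13], and large-coupling expansions of related KCMs in Ref. [14]. Our conserved word is an irreducible string in the sense of Barma and Dhar [8]. We borrow two ideas from information theory. One is to bound mutual information by Fisher information through a logarithmic Sobolev inequality [15]. The other is to align two sequences by comparing block sums, as is done for deletion channels [16,17].

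Section II defines the model, and Sec. III develops two general tools. Section IV treats the autocorrelations and Sec. V the eigenstates. We conclude in Sec. VI.

## II. Model

The ladder is a ring of $L\ge10$ sites with rungs $(x,x+1)$ and legs $(x,x+2)$. The two sites of a rung have common neighbors $x-1$ and $x+2$. Those of a leg have the common neighbor $x+1$. The Hamiltonian of Ref. [11] is $\hat H=V\hat D+\hat T+\hat U$, with

$$
\hat D=\sum_{\langle i,j\rangle}\hat C_{ij}(\hat n_i-\hat n_j)^2,\qquad
\hat T=-J\sum_{\langle i,j\rangle}\hat C_{ij}(\hat b_i^\dagger\hat b_j+\text{h.c.}),\qquad
\hat U=\sum_x\epsilon_x\hat n_x. \tag{1}
$$

Here $\hat b_x$ annihilates a hardcore boson and $J>0$. The constraint is $\hat C_{ij}=1-\prod_k\hat n_k$, where $k$ runs over the common neighbors of $i$ and $j$. The $\epsilon_x$ are independent and uniform in $[-W,W]$.

Write $\hat T=\sum_j\hat T_j$, where $\hat T_j$ changes $\hat D$ by $j$. For $V\to\infty$, the dynamics of the densities is generated by

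$$
\hat H_\infty=\hat T_0+\hat U, \tag{2}
$$

as we verify in Sec. IV C. We consider the stationary state

$$
\hat\rho\propto\hat\rho_\nu\,e^{-\beta\hat H_\infty},\qquad
\hat\rho_\nu=\prod_x\nu^{\hat n_x}(1-\nu)^{1-\hat n_x},\qquad 0<\nu<1. \tag{3}
$$

The operator $\hat D$ is separately conserved, and its conjugate field is set to zero. For $\beta\to0$, Eq. (3) becomes the infinite-temperature ensemble at filling $\nu$.

Let $\langle\cdot\rangle$ be the expectation in $\hat\rho$, let $\mathbb E$ be the disorder average, and set $\Delta\hat n_x=\hat n_x-\langle\hat n_x\rangle$. The density autocorrelation and its time average are

$$
c(t)=\frac{\sum_x\mathbb E\,\mathrm{Re}\langle\Delta\hat n_x(t)\,\Delta\hat n_x\rangle}{L\nu(1-\nu)},\qquad
\bar c(\tau)=\int_0^\infty\frac{dt}{\tau}\,e^{-t/\tau}c(t). \tag{4}
$$

We write $c_{\rm diag}=\lim_{\tau\to\infty}\bar c(\tau)$ and $\kappa=|\beta|(J+W)$. Constants $C$ depend only on $\nu$ and may change from line to line.

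## III. Methods

### A. Memory and information

For $W>0$, the spectrum of $\hat H_\infty$ is almost surely simple. Indeed, its discriminant is a polynomial in the $\epsilon_x$, and this polynomial is nonzero at $\epsilon_x=\Lambda2^x$ for large $\Lambda$.

Let $|\alpha\rangle$ be the eigenstates and $p_\alpha$ their weights in $\hat\rho$. In this basis, $\bar c(\tau)$ is a sum of the nonnegative terms $p_\alpha|\langle\alpha|\Delta\hat n_x|\alpha'\rangle|^2/[1+\tau^2(E_\alpha-E_{\alpha'})^2]$. Hence

$$
\bar c(\tau)\ge c_{\rm diag}=\frac{1}{L\nu(1-\nu)}\sum_x\mathbb E\sum_\alpha p_\alpha\langle\alpha|\Delta\hat n_x|\alpha\rangle^2. \tag{5}
$$

Let $\lambda$ be a conserved label with projectors $\hat\Pi_\lambda$. Set $p_\lambda=\langle\hat\Pi_\lambda\rangle$ and $\langle\cdot\rangle_\lambda=\langle\hat\Pi_\lambda\,\cdot\,\rangle/p_\lambda$. Jensen's inequality gives the Mazur–Suzuki bound [18]

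$$
\nu(1-\nu)\,c_{\rm diag}\ge M[\lambda]\equiv\frac1L\sum_x\mathbb E\sum_\lambda p_\lambda\langle\Delta\hat n_x\rangle_\lambda^2. \tag{6}
$$

Now draw $\epsilon$ and then measure $\lambda$ in $\hat\rho$. Let $I(\epsilon;\lambda)$ be the mutual information between the two.

**Lemma 1.** *Suppose that the $\hat\Pi_\lambda$ are diagonal in the occupation basis, independent of $\epsilon$, and commute with $\hat T_0$. Then, for $\beta W\neq0$,*

$$
M[\lambda]\ge\frac{\pi^2}{2(\beta W)^2}\,\frac{I(\epsilon;\lambda)}{L}. \tag{7}
$$

*Proof.* The operator $\hat\Pi_\lambda\hat\rho_\nu$ commutes with $\hat H_\infty$ for every $\epsilon$. Cyclicity of the trace therefore gives

$$
\partial_{\epsilon_x}p_\lambda=-\beta\,p_\lambda\langle\Delta\hat n_x\rangle_\lambda .
$$

The uniform measure on $[-W,W]^L$ obeys the logarithmic Sobolev inequality [19, Secs. 5.2 and 5.7]

$$
\mathbb E[p\ln p]-\mathbb E p\,\ln\mathbb E p\le\frac{2W^2}{\pi^2}\,\mathbb E\frac{|\nabla p|^2}{p}
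$$

for smooth $p>0$. Apply it to $p_\lambda$ and sum over $\lambda$. The left side becomes $I(\epsilon;\lambda)$, and the right side becomes $2(\beta W)^2LM[\lambda]/\pi^2$. ∎

It thus suffices to find a conserved label that holds extensive information about the disorder.

### B. Occupation statistics in the Gibbs state

For diagonal observables, $\langle\cdot\rangle$ is the average in the classical measure $\mu(\sigma)=\langle\sigma|\hat\rho|\sigma\rangle$, with $\sigma\in\{0,1\}^L$. Cov and Var refer to $\mu$ at fixed disorder. From here on, $\mathbb E$ and the norms $\|\cdot\|_p$ of random variables refer to the joint law of $(\epsilon,\sigma)$. This law is invariant under $x\to x+1$.

Let $\delta_yF$ be the largest change of a function $F$ when $\sigma_y$ is flipped, maximized over $\sigma$ and $\epsilon$. We write $|\delta F|_p$ for its $\ell^p$ norm in $y$.

**Lemma 2.** *The following hold for sufficiently small $\kappa$.*

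*(a) The probability $\omega_x$ that $\sigma_x=1$, given all other sites, obeys $|\omega_x-\nu|\le C\kappa$. There are functions $\phi_x$ such that, for every $F(\sigma)$,*

$$
\partial_{\epsilon_x}\langle F\rangle=-\beta\,\mathrm{Cov}(s_x,F),\qquad s_x=\sigma_x-\phi_x. \tag{8}
$$

*The matrices $\delta_y\omega_x$ and $\delta_y\phi_x$ have row and column sums at most $C\kappa$.*

*(b) $|\mathrm{Cov}(F,F')|\le|\delta F|_1|\delta F'|_\infty$ and $\mathrm{Var}\,F\le|\delta F|_2^2$.*

*(c) For real $t$, $\langle e^{t(F-\langle F\rangle)}\rangle\le e^{Ct^2|\delta F|_2^2}$. If $F$ depends only on $\sigma$, the same bound holds with $\mathbb E$ in place of $\langle\cdot\rangle$.*

*Proof.* We use a standard high-temperature expansion [20]. Set $\theta_x=\beta\epsilon_x$ and write

$$
\mu(\sigma)\propto\rho_\nu(\sigma)\,e^{-\sum_x\theta_x\sigma_x}\,\Xi(\sigma),\qquad
\Xi=\langle\sigma|e^{\beta\hat U}e^{-\beta\hat H_\infty}|\sigma\rangle .
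$$

The operator $\hat T_0$ is a sum of terms $\hat t_x$, each acting on nine consecutive sites (see Sec. IV A). For complex $|\theta_x|\le1$ and $0\le s\le1$, we have $\|e^{s\beta\hat U}\hat t_xe^{-s\beta\hat U}\|\le2e^2J$.

Expand $\Xi$ in a Dyson series and group the contributions by the set of terms $\hat t_x$ that occur. Each contribution factorizes over the connected components $\gamma$ of this set. The weight of a component depends only on the variables in its support and obeys

$$
|z(\gamma)|\le\big(e^{2e^2|\beta|J}-1\big)^{|\gamma|}.
$$

The cluster-expansion theorem [21] states the following. Suppose that $\sum_{\gamma'}|z(\gamma')|e^{a(\gamma')+d(\gamma')}\le a(\gamma)$ for every $\gamma$, where the sum runs over the $\gamma'$ overlapping $\gamma$. Then $\ln\Xi$ is an absolutely convergent sum over clusters. Moreover, the clusters touching $\gamma$, weighted by $e^{d}$, contribute at most $a(\gamma)$ in absolute value.

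At most $C^n$ components with $n$ terms touch a given site. For small $|\beta|J$, the hypothesis therefore holds with $d=|\mathrm{supp}\,\gamma|$ and $a=C|\beta|Jd$. Grouping clusters by their support, an arc $A$, gives

$$
\ln\Xi=\sum_A\Phi_A(\sigma_A,\theta_A),\qquad
\sum_{A\ni x}e^{|A|}\sup|\Phi_A|\le C\kappa,
$$

with $\Phi_A$ analytic in $\theta$. By Cauchy's estimate, $|\partial_{\theta_x}\Phi_A|\le2\sup|\Phi_A|$ when all $|\theta_y|\le1/2$. Part (a) follows with $\phi_x=\sum_{A\ni x}\partial_{\theta_x}\Phi_A$.

For small $\kappa$, the Dobrushin matrix $\Gamma_{xy}=\delta_y\omega_x$ has row and column sums at most $1/2$. Under this condition, Föllmer's estimate [22] reads

$$
|\mathrm{Cov}(F,F')|\le\tfrac14\sum_{x,y}\delta_xF\,[(1-\Gamma)^{-1}]_{xy}\,\delta_yF' .
$$

This gives (b). Under the same condition, Külske's concentration theorem [23] is the first bound in (c).

Finally, Eq. (8), Föllmer's estimate, and Schur's test show that the oscillations of $\langle F\rangle$ in the variables $\epsilon_x$ have $\ell^2$ norm at most $C|\delta F|_2$. The bounded-differences inequality for independent variables [24] then gives the second bound in (c). ∎

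## IV. Non-decaying dynamics in the presence of disorder

### A. Clean case

Call a site $x$ a *mark* if

$$
\sigma_x\sigma_{x+1}\sigma_{x+2}\sigma_{x+3}=1101\quad\text{or}\quad1011 .
$$

Equivalently, the rung $(x+1,x+2)$ holds a particle and a hole whose exchange the constraint forbids. If $x'$ is the next mark around the ring, assign to $x$ the *letter*

$$
g_x=\sigma_x+\dots+\sigma_{x'-1}\pmod 2 .
$$

The *word* $w$ is the cyclic sequence of letters. It does not record where the marks are.

**Theorem 1.** *$\hat T_0$ conserves $w$.*

*Proof.* Every allowed particle–hole bond lies in a window of three consecutive sites with exactly two holes. Each such window contains two of these bonds. A rung is counted twice precisely when both of its common neighbors are empty. Therefore

$$
D=2N_3-N_4,
$$

where $N_3$ counts the three-site windows with exactly two holes, and $N_4$ counts the windows $0100$ and $0010$.

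Consider an allowed hop. On either side of it, read the next three occupations outward and call them $\xi_1\xi_2\xi_3$. The windows protruding only on that side change $D$ by $\varphi(\xi)$ if the particle leaves that side, and by $-\varphi(\xi)$ if it arrives there. No other window changes its contribution. With $[\cdot]$ denoting an indicator, counting gives

$$
\varphi_{\rm rung}=[\xi_1\ne\xi_2](1+\xi_3)-[\xi_1=\xi_2=0],\qquad
\varphi_{\rm leg}=\varphi_{\rm rung}+\xi_1(2+\xi_2)-1 .
$$

The values are listed below, with $*$ standing for either occupation.

| $\xi_1\xi_2\xi_3$ | $00*$ | $11*$ | $010$ | $100$ | $011$ | $101$ |
|---|---|---|---|---|---|---|
| rung | $-1$ | $0$ | $1$ | $1$ | $2$ | $2$ |
| leg | $-2$ | $2$ | $0$ | $2$ | $1$ | $3$ |

The hop belongs to $\hat T_0$ exactly when both sides have the same $\varphi$.

Of the four-site windows that overlap the hop, only two can define a mark.

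1. The first consists of the moving particle and its outward triple. It defines a mark exactly when that triple is $011$ or $101$.
2. The second occurs only for a rung hop. It consists of the particle, the target hole, and the two sites beyond the hole, which must read $11$.

The second case never occurs in $\hat T_0$. By the table, both triples would be $11*$, and the constraint would forbid the hop.

In each row, the last two columns share no value with the first four. There are thus two possibilities. Either no mark overlaps the hop before or after it, and all letters are unchanged. Or exactly one mark overlaps it both before and after. In that case the mark moves past the two particles of the left triple and past no other mark. All parities are again unchanged. ∎

A typical word has length proportional to $L$. In the clean model, however, it gives no local memory. If $\beta W=0$, both $\hat\rho$ and $\hat\Pi_w$ are translation invariant. Then $\langle\hat n_x\rangle_w=\langle\hat N\rangle_w/L$, where $\hat N$ is the particle number. For small $\kappa$, Lemma 2(b) gives

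$$
M[w]\le\frac{\mathrm{Var}\,N}{L^2}\le\frac CL\qquad(\beta W=0). \tag{9}
$$

The constraint is essential for Theorem 1. In the model with $\hat C_{ij}=1$, whose strong-coupling limit is studied in Ref. [25], an isolated hole can hop across a rung at no energy cost. This hop shifts two marks past one particle each and changes the neighboring letters.

### B. Disorder and interactions

Any amount of disorder changes Eq. (9) qualitatively.

**Theorem 2.** *For each $\nu\in(0,1)$ there are constants $\kappa_0>0$ and $C$ with the following property. If*

$$
W>0,\qquad 0<|\beta|(J+W)\le\kappa_0,\qquad \frac{L}{\ln L}\ge\frac{C}{(\beta W)^4},
$$

*then, for every $\tau>0$,*

$$
\bar c(\tau)\ge c_{\rm diag}\ge\frac{(\beta W)^2}{C}. \tag{10}
$$

There is no condition on the ratio $W/J$. By Lemma 1, it suffices to prove $I(\epsilon;w)\ge L(\beta W)^4/C$.

The argument compares two rates. The letters in a region are slightly correlated with the mean potential there. To use this correlation, one must also know which part of the word lies in that region. We show that this alignment costs less information than it reveals.

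#### 1. Fluctuations of the letters

Let $u_x$ be the indicator of a mark at $x$, and put $g_x=0$ at unmarked sites. Set $\bar u=\mathbb Eu_x$ and $f=\mathbb Eg_x/\bar u$. By Lemma 2(a), $\bar u\ge1/C$. For an arc $A$, define

$$
Q_A=\sum_{x\in A}u_x,\qquad Y_A=\sum_{x\in A}(g_x-fu_x).
$$

Flipping one site affects at most four marks and five letters, so $|\delta Y_A|_\infty\le C$. Up to an error of at most four, $Q_A$ and $Y_A$ are functions of $\sigma_A$ with bounded differences. To see this, keep only the marks whose own window and whose successor's window lie in $A$. Since $\mathbb EY_A=0$, Lemma 2(c) yields

$$
\|Q_A-\bar u|A|\|_4\le C\sqrt{|A|},\qquad \|Y_A\|_4\le C\sqrt{|A|}. \tag{11}
$$

Every subarc of $A$ is a union of dyadic pieces, with at most two from each generation. Consequently,

$$
\Big\|\max_{A'\subset A}|Y_{A'}|\Big\|_4\le C\sum_{k\ge0}2^{k/4}\sqrt{2^{-k}|A|}\le C\sqrt{|A|}. \tag{12}
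$$

#### 2. Response of the letters to the potential

We first compute the fraction $f_0(\nu)$ of odd letters on an infinite chain with independent occupations.

Number the particles, and let $h_i$ be the number of holes following particle $i$. The $h_i$ are independent. They equal $0$, $1$, or at least $2$ with probabilities $p=\nu$, $q=\nu(1-\nu)$, and $r=1-p-q$. Particle $i$ sits at a mark exactly when $\{h_i,h_{i+1}\}=\{0,1\}$.

Let particle $i+k$ sit at the first mark after particle $i$. Denote the mean of $(-1)^k$ by $m_0$, $m_1$, or $m_2$, according to the class of $h_{i+1}$. Conditioning on $h_{i+2}$ gives

$$
m_0=-(q+pm_0+rm_2),\quad m_1=-(p+qm_1+rm_2),\quad m_2=-(pm_0+qm_1+rm_2).
$$

At a mark, $h_{i+1}$ is $0$ or $1$ with equal probability. Solving the three equations gives

$$
f_0=\frac12-\frac{m_0+m_1}{4}=\frac{2+s}{2(2+st)},\qquad s=\nu(2-\nu),\quad t=\nu^2(1-\nu). \tag{13}
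$$

The derivative $f_0'$ has the sign of

$$
4(1-\nu)(1-t)-s(2+s)\,\nu(2-3\nu).
$$

This is positive for $\nu\ge2/3$. For $\nu<2/3$, the first term is at least $\frac43\cdot\frac{23}{27}>1$, while the subtracted term is at most $3\cdot\frac13=1$. Hence, at every filling,

$$
\chi\equiv2\nu^4(1-\nu)^2f_0'(\nu)>0 .
$$

Now let $B$ be an arc of $b$ sites, and let $X_B=\sum_{x\in B}\epsilon_x$. Put $v_x=(W^2-\epsilon_x^2)/2$, so that $\mathbb Ev_x=W^2/3$. Integration by parts in $\epsilon_x$, together with Eq. (8), gives

$$
\mathbb E[X_BF]=-\beta\,\mathbb E\,\mathrm{Cov}\Big(\sum_{x\in B}v_xs_x,\,F\Big) \tag{14}
$$

for every $F(\sigma)$. By Lemma 2(a,b), the sum in Eq. (14) has variance at most $CW^4b$. The Cauchy–Schwarz inequality then implies

$$
|\mathbb E[X_BF]|\le C|\beta|W^2\sqrt b\,\|F\|_2. \tag{15}
$$

For $F=Y_B$ we need a matching lower bound. Let $\nabla_xF$ be the difference between the values of $F$ at $\sigma_x=1$ and $\sigma_x=0$. Split $s_x=(\sigma_x-\omega_x)+(\omega_x-\phi_x)$. Lemma 2(a,b) gives

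$$
\mathrm{Cov}(s_x,Y_B)=\langle\omega_x(1-\omega_x)\nabla_xY_B\rangle+O(\kappa). \tag{16}
$$

Fix $R$, and let $x$ lie farther than $2R$ from the ends of $B$. If each of the arcs $[x-R,x-1]$ and $[x+1,x+R]$ contains the window of a mark, these sites determine $\nabla_xY_B$. For independent occupations, this event has probability at least $1-Ce^{-R/C}$.

By Lemma 2(a) and a site-by-site coupling, the law of these sites under $\mu$ differs from the independent law by at most $CR\kappa$ in total variation. The same argument gives $f=f_0+O(R\kappa+e^{-R/C})$.

For independent occupations, translation invariance and Russo's formula identify the mean of $\nabla_x\sum_y(g_y-fu_y)$. It equals

$$
\frac{d}{d\nu}\big[2\nu^3(1-\nu)(f_0(\nu)-f)\big]\quad\text{at fixed }f .
$$

The sums involved converge because the distances between marks have exponential tails. Thus, uniformly in the disorder,

$$
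\mathrm{Cov}(s_x,Y_B)=\chi+O(R\kappa+e^{-R/C}).
$$

Choose $R$ large and then $\kappa_0$ small, so that the error is at most $\chi/4$. Each of the $O(R)$ remaining sites contributes a bounded covariance. For all $b$ above a constant $b_0$, Eq. (14) therefore yields

$$
|\mathbb E[X_BY_B]|\ge\tfrac16\,\chi\,|\beta|W^2b. \tag{17}
$$

#### 3. Cost of the alignment

Let $\eta$ be a small constant and $m$ a positive integer, both fixed below. Set

$$
b=\lceil m/\eta^2\rceil,\qquad \ell=mb,\qquad K=\lfloor L/\ell\rfloor .
$$

Then $\sqrt\ell\le\eta b$. Starting at site $0$, lay out $K$ segments of length $\ell$, each consisting of $m$ blocks of length $b$.

Write $Q(y)=Q_{[0,y)}$ and define the coarse offsets

$$
q_k=\Big\lfloor\frac{Q(k\ell)-\bar uk\ell}{\sqrt\ell}\Big\rfloor,\qquad 0\le k<K .
$$

Let $Z$ consist of these offsets and of the word $w_1w_2\dots$ read from site $0$. Given $w$, there are at most $L$ choices of the first letter.

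By Eq. (11), $\mathbb E|q_{k+1}-q_k|\le C$. An integer variable with bounded first moment has bounded Shannon entropy. The conditional entropy of $Z$ therefore obeys

$$
S(Z\,|\,w)\le\ln L+CK. \tag{18}
$$

For a block $B=[x,x+b)$ in segment $k$, we have

$$
Y_B=\sum_{Q(x)<i\le Q(x+b)}(w_i-f).
$$

Replace the two limits $Q(y)$ by $\tilde Q(y)=\lfloor\bar uy+q_k\sqrt\ell\rfloor$, extending the word periodically. Clip the resulting sum to $\pm\eta^{-1/4}\sqrt b$ and call it $\tilde Y_B$. Set $\tilde Y_B=0$ if the word is empty. By construction, $\tilde Y_B$ is a function of $Z$.

We claim that

$$
\|\tilde Y_B-Y_B\|_2\le C\eta^{1/4}\sqrt b. \tag{19}
$$

Let $d=\lceil\sqrt\eta\,b\rceil$. Call the block *good* if two conditions hold at both of its endpoints $y$:

- $|Q(y)-\tilde Q(y)|\le\bar ud/2$;
- each of the two arcs of length $d$ adjacent to $y$ contains at least $\bar ud/2$ marks.

Equation (11) gives $\|Q(y)-\tilde Q(y)\|_2\le C\sqrt\ell$. By Chebyshev's inequality, a block fails to be good with probability at most $C\ell/d^2+C/d\le C\eta$.

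There are three contributions to the left side of Eq. (19).

1. Clipping $Y_B$ itself costs at most $\|Y_B\|_4^2/(\eta^{-1/4}\sqrt b)$.
2. In a good block, changing the limits adds or removes two sums $Y_{A'}$, each within distance $d$ of an endpoint. By Eq. (12), this costs at most $C\sqrt d$.
3. Otherwise the two clipped sums differ by at most $2\eta^{-1/4}\sqrt b$. This costs at most $C\eta^{-1/4}\sqrt{b\eta}$.

Each contribution is at most $C\eta^{1/4}\sqrt b$, which proves Eq. (19).

#### 4. Information balance

Apply Eq. (15) to $F=\tilde Y_B-Y_B$. Fix $\eta$ so small that $\eta^{-2}\ge b_0$ and that the resulting error is at most half of the bound in Eq. (17). Then

$$
|\mathbb E[X_B\tilde Y_B]|\ge\tfrac1{12}\,\chi|\beta|W^2b,\qquad \|\tilde Y_B\|_2\le C\sqrt b .
$$

Since $\tilde Y_B$ is a function of $Z$, the Cauchy–Schwarz inequality gives

$$
\mathbb E\big[\mathbb E(X_B|Z)^2\big]\ge\beta^2W^4b/C .
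$$

Hoeffding's lemma gives $\mathbb Ee^{tX_B}\le e^{t^2W^2b/2}$. The variational formula for relative entropy [24] therefore bounds the left side above by $2W^2b\,I(X_B;Z)$. Each block thus satisfies

$$
I(X_B;Z)\ge(\beta W)^2/C .
$$

The $Km$ variables $X_B$ are independent, so $I(\epsilon;Z)\ge\sum_BI(X_B;Z)$. Also, $I(\epsilon;Z)\le I(\epsilon;w)+S(Z|w)$. With Eq. (18), we obtain

$$
I(\epsilon;w)\ge K\Big[\frac{m(\beta W)^2}{C_1}-C_2\Big]-\ln L, \tag{20}
$$

where $C_1$ and $C_2$ do not depend on $m$.

Choose $m=\lceil C_1(C_2+1)/(\beta W)^2\rceil$. The bracket is then at least one, and $\ell\le C(\beta W)^{-4}$. For $L/\ln L\ge4\ell$, Eq. (20) gives

$$
I(\epsilon;w)\ge\frac{L}{2\ell}\ge\frac{L(\beta W)^4}{C}.
$$

Theorem 1 and Eqs. (5)–(7) now yield Eq. (10). This proves Theorem 2. ∎

### C. Finite interaction strength

Let $\bar c_V(\tau)$ be defined by Eq. (4), with the same initial state $\hat\rho$ but with evolution under the full Hamiltonian $\hat H$.

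**Proposition 3.** *For $W>0$ and every $L$,*

$$
\lim_{V\to\infty}\lim_{\tau\to\infty}\bar c_V(\tau)=c_{\rm diag}. \tag{21}
$$

*Moreover, for all $V>0$ and uniformly in $L$,*

$$
|\bar c_V(\tau)-\bar c(\tau)|\le C\,\frac JV\,\big[1+(J+W)\tau\big]^2. \tag{22}
$$

*Proof.* The spectrum of $\hat H_\infty$ is almost surely simple. First-order perturbation theory in $1/V$ therefore lifts every degeneracy of $\hat D$. For large $V$, the spectrum of $\hat H$ is simple, and its eigenvectors converge to those of $\hat H_\infty$. Dominated convergence gives Eq. (21).

For Eq. (22) we may assume $V\ge CJ$, since otherwise the bound is trivial. Put $\hat T'=\hat T-\hat T_0$ and $\hat G=\sum_{j\ne0}\hat T_j/(jV)$. Then $[\hat G,V\hat D]=-\hat T'$, and

$$
e^{\hat G}\hat He^{-\hat G}=V\hat D+\hat H_\infty+\hat R,\qquad
\hat R=\int_0^1ds\;e^{s\hat G}[\hat G,\hat H_\infty+s\hat T']e^{-s\hat G}.
$$

The remainder $\hat R$ is an exponentially decaying interaction of strength at most $CJ(J+W)/V$ per site.

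Since $\hat D$ commutes with $\hat H_\infty$ and with $\hat n_x$, the term $V\hat D$ does not affect $\hat n_x(t)$. By the Lieb–Robinson bound [26], $\hat n_x(t)$ is supported within distance $C[1+(J+W)t]$ of $x$, up to exponential tails. Hence

$$
\|[\hat G,\hat n_x(t)]\|\le C\frac JV[1+(J+W)t],\qquad
\|[\hat R,\hat n_x(t)]\|\le C\frac{J(J+W)}{V}[1+(J+W)t].
$$

The first bound controls the two conjugations by $e^{\hat G}$. The second controls $\hat R$ through Duhamel's formula. Averaging over time gives Eq. (22). ∎

Equation (21) takes the infinite-time limit first, as the diagonal-ensemble analysis of Ref. [11] does. Under the hypotheses of Theorem 2, the plateau therefore survives the limits $\tau\to\infty$, $V\to\infty$, and $L\to\infty$, taken in that order.

If $L\to\infty$ is taken first at large finite $V$, Eq. (22) shows that the plateau lasts at least until $(J+W)\tau$ is of order $|\beta|W\sqrt{V/J}$.

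## V. Breakdown of eigenstate thermalization

The weak ETH asserts that local densities in most eigenstates approach their average over a narrow energy shell. To test it, partition the eigenstates of $\hat H_\infty$ into shells $\lambda$ labeled by $N$, $D$, and an energy window. We allow up to $L^k$ shells for any fixed $k$, so the windows may shrink as a power of $1/L$.

**Theorem 4.** *Under the hypotheses of Theorem 2,*

$$
\frac1L\sum_x\mathbb E\sum_\alpha p_\alpha\Big(\langle\alpha|\hat n_x|\alpha\rangle-\langle\hat n_x\rangle_{\lambda(\alpha)}\Big)^2
\ge\frac{(\beta W)^2}{C}-Ck\frac{\ln L}{L}. \tag{23}
$$

*Proof.* By the decomposition of variance, the left side equals $\nu(1-\nu)c_{\rm diag}-M[\lambda]$. It remains to bound $M[\lambda]$.

Fix the disorder and a shell, and set $a_x=\langle\Delta\hat n_x\rangle_\lambda$. The shell projector commutes with $\hat\rho$, so $\hat\Pi_\lambda\hat\rho\le\hat\rho$. Jensen's inequality and Lemma 2(c) give, for real $t$,

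$$
e^{t|a|_2^2}\le\big\langle e^{t\sum_xa_x\Delta\hat n_x}\big\rangle_\lambda\le p_\lambda^{-1}e^{Ct^2|a|_2^2}.
$$

Optimizing over $t$ yields $|a|_2^2\le C\ln(1/p_\lambda)$. The average of $\ln(1/p_\lambda)$ over the shells is at most $k\ln L$. Hence $M[\lambda]\le Ck\ln L/L$, and Theorem 2 completes the proof. ∎

The squared deviations in Eq. (23) are at most one. As $L\to\infty$, a nonvanishing weighted fraction of the pairs $(x,\alpha)$ must therefore deviate from the shell average by at least $|\beta|W/C$.

The theorems also bound the finite-size drift of the threshold. A ring of length $L$ needs disorder of order at most $|\beta|^{-1}(\ln L/L)^{1/4}$ for them to apply. This scale decreases to zero with increasing system size.

## VI. Conclusions

We have shown that the constrained triangular ladder conserves an extensive word at strong coupling. At high finite temperature, any random potential leaves extensive information in this word. That information forces non-decaying density autocorrelations and nonthermal eigenstates in the thermodynamic limit. In this regime, the reduced threshold observed on small systems in Ref. [11] is replaced by a threshold that provably vanishes.

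The proof makes no assumption about resonances or level statistics. It uses only that $\hat T_0$ is a translation-invariant sum of bounded local terms that conserve the particle number and the word. The plateau therefore persists at high temperature when further terms of this kind are added, such as arbitrary short-range density interactions.

Several questions remain open. We have not constructed a complete set of local integrals of motion, and the plateau that we guarantee is small. We have not proved that the unconstrained ladder thermalizes. By Eq. (9), the present mechanism is absent at exactly infinite temperature. Finally, processes of order $J^2/V$ change the word, so our results do not establish infinite-time memory in an infinite system at finite $V$.

## References

[1] L. D'Alessio, Y. Kafri, A. Polkovnikov, and M. Rigol, Adv. Phys. **65**, 239 (2016).

[2] D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. **91**, 021001 (2019).

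[3] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[4] W. De Roeck, L. Giacomin, F. Huveneers, and O. Prośniak, arXiv:2408.04338.

[5] D. S. Borgnia *et al.*, arXiv:2612.43760.

[6] A. Elgart and A. Klein, arXiv:2602.01441.

[7] P. Sala, T. Rakovszky, R. Verresen, M. Knap, and F. Pollmann, Phys. Rev. X **10**, 011047 (2020); V. Khemani, M. Hermele, and R. Nandkishore, Phys. Rev. B **101**, 174204 (2020).

[8] M. Barma and D. Dhar, Phys. Rev. Lett. **73**, 2135 (1994).

[9] T. Rakovszky, P. Sala, R. Verresen, M. Knap, and F. Pollmann, Phys. Rev. B **101**, 125126 (2020).

[10] Z. Lan, M. van Horssen, S. Powell, and J. P. Garrahan, Phys. Rev. Lett. **121**, 040603 (2018).

[11] K. Royen, S. Mondal, F. Pollmann, and F. Heidrich-Meisner, arXiv:2310.00482.

[12] G. De Tomasi, D. Hetterich, P. Sala, and F. Pollmann, Phys. Rev. B **100**, 214313 (2019).

[13] L. Herviou, J. H. Bardarson, and N. Regnault, Phys. Rev. B **103**, 134207 (2021).

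[14] L. Zadnik and J. P. Garrahan, Phys. Rev. B **108**, L100304 (2023).

[15] E. Aras, K.-Y. Lee, A. Pananjady, and T. A. Courtade, arXiv:1902.08582.

[16] Y. Peres and A. Zhai, arXiv:1708.00854.

[17] R. Jeong and F. Pernice, arXiv:2604.07234.

[18] P. Mazur, Physica **43**, 533 (1969); M. Suzuki, Physica **51**, 277 (1971).

[19] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[20] K. Netočný and F. Redig, J. Stat. Phys. **117**, 521 (2004); W. De Roeck, C. Maes, K. Netočný, and M. Schütz, arXiv:1312.4782.

[21] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); D. Ueltschi, Moscow Math. J. **4**, 511 (2004).

[22] H. Föllmer, J. Funct. Anal. **46**, 387 (1982).

[23] C. Külske, Commun. Math. Phys. **239**, 29 (2003).

[24] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

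[25] F. Yang, M. Magoni, and H. Pichler, arXiv:2506.10806.

[26] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
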